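\documentclass[10pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{sectsty}
\usepackage[hidelinks,breaklinks]{hyperref}
\allsectionsfont{\sffamily\mdseries\upshape}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ord}{ord}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\T}{\mathbf{T}}
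\newcommand{\Sk}{\operatorname{S}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}

\title{\textsc{Periodicity and equidistribution of Hecke eigenvalues\\ of Drinfeld cusp forms}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We show that the Hecke eigenvalues of Drinfeld cusp forms, taken modulo a power of any finite or infinite place, recur in an exactly periodic pattern as the weight grows. It follows that each level has only finitely many eigenforms modulo a prime power, and that the eigenvalues obey a vertical Sato--Tate law.
\end{abstract}

\tableofcontents

\section{Introduction}

Elliptic eigenforms of a fixed level give only finitely many systems of Hecke eigenvalues modulo a prime, and the multiplicities of these systems grow with the weight in a periodic pattern. This goes back to Serre, Tate and Jochnowitz \cite{Ser96,Joc82}. Modulo a prime power the problem is much harder, because a congruence between two large matrices says very little about their eigenvalues. Kiming, Rustom and Wiese \cite[Conjecture~1]{KRW16} conjectured that finiteness nevertheless persists. Bergstr\"om and de Vries \cite{BdV26} proved that periodicity persists for the \emph{traces} of Hecke operators, for both elliptic and Drinfeld modular forms, and in the Drinfeld case also modulo powers of~$\infty$. However, periodic traces do not imply periodic eigenvalues (Example~\ref{ex:path}), and in characteristic~$p$ traces miss every eigenvalue whose multiplicity is divisible by~$p$.

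In this paper we prove periodicity of the eigenvalues themselves, with their multiplicities, for Drinfeld cusp forms. The function field, the level and the finite place are arbitrary, and we treat $\infty$ when it has degree~1. We deduce the function field analogues of the Kiming--Rustom--Wiese conjecture and of the equidistribution theorem of Serre \cite{Ser97} and Conrey--Duke--Farmer \cite{CDF97}.

The key step is a bound, independent of the weight, for the resolvent of a Hecke operator at the Gauss point of a disc. It is proved by an induction which shrinks the disc by a fixed factor for every two base-$p$ digits of the weight. At~$\infty$ we also need a trace formula of bounded rank, which comes from a uniform ramification bound at the cusps.

\subsection{The main theorems}

The notation is explained in Section~\ref{sec:forms}. Let $\cK\subset\GL_2(\hat A)$ be a compact open subgroup of conductor~$\fn$, and let $\fl$ be any maximal ideal of~$A$. Write $E_\fl(k,l)$ for the multiset of systems of eigenvalues $(\lambda_\fp)_{\fp\nmid\fn}$ of the operators $\T_\fp$ on $\Sk_{k+2,l}(\cK)$, counted with algebraic multiplicity. The $\lambda_\fp$ are viewed in the ring of integers $\cO_{\bC_\fl}$. A sum of multisets is their disjoint union, and $\equiv_{\fl^s}$ means that two multisets become equal when all entries are reduced modulo $\fl^s\cO_{\bC_\fl}$.

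\begin{theorem}\label{thm:finite}
There is an integer $c=c(\cK,\fl)\geq1$ with the following property. Let $s\geq 1$ and put
\[
n=p^{cs}(|\fl|^2-1).
\]
Then for all $l\in\Z$ and $k\geq 2p^{cs}$,
\[
E_\fl(k+n,l)\equiv_{\fl^s}E_\fl(k,l)+W_s(k,l),
\]
where the multiset $W_s(k,l)$ depends on $k$ only modulo $p^{cs}(|\fl|-1)$.
\end{theorem}

For the second theorem, assume as in \cite{BdV26} that $\deg(\infty)=1$. Fix a square root $\varpi$ of a uniformizer $\pi_\infty$, and a prime $\fp\nmid\fn$ of degree~$d$. Let $j\in\{0,\dots,q-2\}$ be congruent to $l-k-1$ modulo $q-1$. Write $E_\infty(k,l)$ for the multiset of eigenvalues of the normalized operator $\varpi^{d(k+2j)}\T_\fp$ on $\Sk_{k+2,l}(\cK)$. In this normalization the Ramanujan bound is the unit disc.

\begin{theorem}\label{thm:infty}
The elements of $E_\infty(k,l)$ lie in $\cO_{\bC_\infty}$, and there is an integer $c=c(\cK,\fp)\geq1$ with the following property. Let $s\geq1$ and put $n=p^{cs}(q^2-1)$. Then for all $l\in\Z$ and $k\geq 2p^{cs}$,
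\[
E_\infty(k+n,l)\equiv_{\pi_\infty^s}E_\infty(k,l)+W_s(k,l),
\]
where the multiset $W_s(k,l)$ depends on $k$ only modulo $p^{cs}(q-1)$.
\end{theorem}

In the corollaries, $v$ is either $\fl$ or $\infty$, and $c$, $n$ are as in the corresponding theorem.

\begin{corollary}[Finiteness]\label{cor:finite}
The union of the $E_v(k,l)$ over all weights and types has only finitely many classes modulo~$v^s$. Their number is $O(p^{2cs})$, and each occurs for some $k<3n$. In particular, the closure $\mathcal X_v$ of this union in the supremum metric is compact.
\end{corollary}

\begin{corollary}[Vertical Sato--Tate law]\label{cor:equi}
Fix $l$. Let $k\to\infty$ along a sequence which converges to some $\kappa\in\Z/(|v|-1)\Z\times\Z_p$ and along which $\dim\Sk_{k+2,l}(\cK)\to\infty$. Then $E_v(k,l)$ becomes equidistributed for a probability measure $\mu_{\kappa,l}$ on $\mathcal X_v$ which does not depend on the sequence. Each closed ball $B$ of positive radius has rational measure, and
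\[
\#\bigl(E_v(k,l)\cap B\bigr)=\mu_{\kappa,l}(B)\dim\Sk_{k+2,l}(\cK)+O_B(1).
\]
\end{corollary}

\begin{corollary}[Slopes]\label{cor:slopes}
Fix $\fp\nmid\fn$. Let $d_v(k,l,\alpha)$ be the number of eigenvalues of $\T_\fp$ on $\Sk_{k+2,l}(\cK)$ with $v$-adic valuation~$\alpha$, normalized as above if $v=\infty$. Over all weights and types, only finitely many $\alpha<s$ occur. For each of them and for $k\geq2p^{cs}$, the difference $d_v(k+n,l,\alpha)-d_v(k,l,\alpha)$ is non-negative and depends on $k$ only modulo $p^{cs}(|v|-1)$.
\end{corollary}

\begin{remark}
Corollary~\ref{cor:slopes} is a statement of Gouv\^ea--Mazur type. For $A=\F_q[t]$ and the operator $U_\fp$ at the place $v=\fp$, Hattori proved local constancy of slopes, with a smaller period than ours \cite{Hat21a,Hat21b}. He recently proved that the $i$-th smallest slope at level $\Gamma_1(t^r)$ is eventually periodic \cite{Hat26}. In that situation only boundedly many eigenvalues are non-zero modulo~$\fp^s$. For $v\neq\fp$ their number can grow linearly with the weight, and this is the difficulty we address. Even the case $s=1$ of Theorem~\ref{thm:finite} goes beyond the Serre--Tate--Jochnowitz argument, which works modulo the maximal ideal of~$\cO_{\bC_\fl}$.
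\end{remark}

\begin{remark}
The theorems imply that traces have period $pn$ modulo~$v^s$. The periods for traces in \cite{BdV26} are much smaller, being linear in~$s$. We do not know whether eigenvalues really require an exponential period. We have no closed formula for $\mu_{\kappa,l}$ either, although Example~\ref{ex:levelone} shows that it does depend on~$\kappa$. Our proof does not apply to elliptic modular forms; see Remark~\ref{rmk:charzero}.
\end{remark}

\section{Hecke modules}

\subsection{Drinfeld cusp forms}\label{sec:forms}

Let $K$ be the function field of a smooth projective geometrically connected curve $C$ over $\F_q$, of characteristic~$p$. Let $A\subset K$ be the ring of functions regular outside a closed point~$\infty$, and let $\mathbb A_f=\hat A\otimes_AK$. For a place $v$, let $|v|$ be the size of its residue field and let $\bC_v$ be the completion of an algebraic closure of~$K_v$.

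We use the spaces $\Sk_{k+2,l}(\cK)$ of cusp forms of weight $k+2$ and type~$l$, and the Hecke operators $\T_\fp$ for $\fp\nmid\fn$, as defined in \cite[Sections~5 and~6]{Boc02}. The space depends only on $l$ modulo $q-1$, but the operators depend on the integer $l$ through a twist. We always take the representative
\[
l=k+1+j,\qquad 0\leq j\leq q-2.
\]
If $\fp^r$ has a monic generator $\wp_r$, then our $\T_\fp^r$ is $\wp_r^{\,j}$ times the renormalized operator of \cite{BdV26}. All shifts of $k$ in the theorems are multiples of $q-1$, so they preserve~$j$. We may therefore fix $j$ instead of~$l$.

\subsection{The Steinberg module}

Let $\cO=\F[\![\pi]\!]$ with $\F$ a finite field. Let $\mathcal V$ be the category of finitely generated $\cO$-modules with a continuous $\cO$-linear right action of the multiplicative monoid $\mathrm M_2(\cO)$. Its $\cO$-free objects are called \emph{lattices}. We write $\Sym^k$ for the $k$-th symmetric power of the module of row vectors $\cO X_1\oplus\cO X_2$, and put $V_{k,j}=\Sym^k\otimes\det^j$.

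\begin{definition}
A \emph{Hecke functor of size $N$} is an exact $\cO$-linear functor $H$ from $\mathcal V$ to $\cO$-modules, together with a commuting family $(T_i)_{i\in I}$ of natural endomorphisms, such that each $H(V)$ is isomorphic to a direct summand of the $\cO$-module~$V^N$. For a lattice $V$, we write $E(V)$ for the multiset of systems of eigenvalues of the $T_i$ on~$H(V)$.
\end{definition}

If $H$ is a Hecke functor of size $N$, then so is $V\mapsto H(V\otimes\det^j)$. The next proposition restates results of Serre, Teitelbaum and B\"ockle.

\begin{proposition}\label{prop:steinberg}
Let $\cO=A_\fl$. There is a Hecke functor, with operators indexed by the primes $\fp\nmid\fn$, such that $E(V_{k,j})=E_\fl(k,k+1+j)$ for all $k\geq0$ and $0\leq j\leq q-2$.
\end{proposition}

\begin{proof}
Let $\St$ be the kernel of the degree map $\Z[\mathbb P^1(K)]\to\Z$, and put
\[
P=\F_p[\GL_2(\mathbb A_f)]\otimes_{\GL_2(K)}\St,\qquad H(V)=V\otimes_{\F_p[\cK]}P,
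\]
where $\cK$ acts on $V$ through its component at~$\fl$. Let $\cK_1\subset\cK$ be the preimage of a Sylow $p$-subgroup of the image of $\cK$ in $\GL_2(A/\fl)$. As a $\cK_1$-module, $P$ is a finite direct sum of modules $\F_p[\cK_1]\otimes_\Gamma\St$, where each $\Gamma$ is an arithmetic group without torsion of order prime to~$p$. For such $\Gamma$, the module $\St$ is finitely generated and projective over $\Z[\Gamma]$ \cite[II.2.9]{Ser80}. Since $p\nmid[\cK:\cK_1]$, it follows that $P$ is a direct summand of some $\F_p[\cK]^N$. Thus $H$ is exact and $H(V)$ is a summand of~$V^N$.

For $\fp\nmid\fn$, define
\[
T_\fp(w\otimes x)=\sum_g wg_\fl\otimes g^{-1}x,
\]
where $g$ runs over $\cK\,\mathrm{diag}(\pi_\fp,1)\,\cK/\cK$. These are commuting natural endomorphisms of~$H$. The case $\fp=\fl$ is allowed, since $g_\fl\in\mathrm M_2(\cO)$.

The module $H(V_{k,j})\otimes K_\fl$ is the base change of the $K$-vector space of adelic Steinberg cycles with coefficients in $\Sym^k\otimes\det^j$. If $\Sym^k$ is replaced by the $k$-th divided power, the residue isomorphism identifies that space over $\bC_\infty$ with $\Sk_{k+2,k+1+j}(\cK)$, compatibly with the Hecke operators; see \cite{Tei91}, \cite[Sections~5 and~6]{Boc02} and \cite{BGP21}. (In passing from a small normal subgroup to $\cK$, invariants and coinvariants agree because $P$ is projective.) Symmetric and divided powers have the same composition factors, so by exactness they give the same systems of eigenvalues.
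\end{proof}

\subsection{The Euler product}\label{sec:euler}

This subsection is needed only for Theorem~\ref{thm:infty}. Fix $\fp\nmid\fn$ of degree~$d$. Choose a principal congruence subgroup of $\cK$ whose level is non-trivial and prime to~$\fp$, and let $\Delta$ be the quotient group. The fiber at $\fp$ of the corresponding Drinfeld modular curve is a smooth affine curve $Y=\Spec R$ with an action of~$\Delta$. We regard it as a possibly disconnected curve over~$\F_q$. The inertia groups of the action are automorphism groups of Drinfeld modules with level $\cK$-structure, so their orders are prime to~$p$.

Let $x$ be a closed point of $Y/\Delta$, with inertia group $I_x$, geometric Frobenius $F_x$ and Drinfeld module~$\varphi$. Let $V_x$ be $\Sym^k\otimes\det^j$ of the dual of the $\fl$-adic Tate module of~$\varphi$, for some $\fl\neq\fp$. Put
\[
L_{k,j}(X)=\prod_x\det\bigl(1-F_xX^{\deg x}\,\big|\,V_x^{I_x}\bigr)^{-1}.
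\]
The factors can equally be computed from the operator $\tau$ on the $A$-motive of~$\varphi$. Hence they have coefficients in $K$ and do not depend on~$\fl$.

\begin{proposition}\label{prop:euler}
We have $\det\bigl(1-\T_\fp X^d\,\big|\,\Sk_{k+2,k+1+j}(\cK)\bigr)=L_{k,j}(X)$.
\end{proposition}

This is the determinant form of the trace formula of B\"ockle \cite{Boc02} and de Vries \cite[Section~4]{dV24}; compare \cite[Section~5.3]{BdV26}. Since traces do not determine determinants in characteristic~$p$, we derive it from Drinfeld's reciprocity law.

\begin{proof}
Both sides have coefficients in $K$, so it suffices to compare them modulo each $\fl\neq\fp$. Let $Y'$ be the fiber at $\fp$ of the curve of full level $\fn\fl$, and let $\Delta'$ be the corresponding quotient of~$\cK$. For a representation $\sigma$ of $\Delta'$ over $\overline\F_p$, let $L(\sigma,X)$ be the Artin Euler product for the cover $Y'\to Y'/\Delta'$. We show that
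\[
\det(1-T_\fp X^d\mid\sigma\otimes_{\cK}P)=L(\sigma,X);
\]
the case we need is $\sigma=V_{k,j}\otimes\overline\F_p$. Both sides are multiplicative in short exact sequences. By Brauer's theorem \cite[Theorem~33]{Ser77}, we may therefore assume that $\sigma$ lifts to a representation $\tilde\sigma$ in characteristic zero. Then both sides lift, because the analogue $\tilde P$ of $P$ over $\Z_p$ is again projective and the inertia groups have order prime to~$p$.

Over a field of characteristic zero, the sequence defining $\St$ gives
\[
0\to\mathcal A\to\tilde\sigma\otimes_\cK\tilde P\to\mathcal B\to0 .
\]
Here $\mathcal A$ is the $\tilde\sigma$-part of the cuspidal automorphic forms that are Steinberg at~$\infty$, and $\mathcal B$ is the $\tilde\sigma$-part of the cuspidal divisors of degree zero on each component. On the other hand, $L(\tilde\sigma,X)$ is computed by the $\tilde\sigma$-part of the compactly supported \'etale cohomology of~$Y'$, which is described in \cite{Dri74,DH87}. Let $S_\fp$ be the central Hecke operator, which has finite order.
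\begin{itemize}
\item The weight one part of $H^1_c$ contributes $\det(1-T_\fp X^d+q^dS_\fp X^{2d}\mid\mathcal A)$.
\item The weight zero part of $H^1_c$ consists of functions on the cusps modulo functions on the components. It has the same principal series constituents as $\mathcal B$, hence the same $T_\fp$-eigenvalues. On it the Frobenius $F$ over $A/\fp$ has finite order, and the congruence relation reads $T_\fp=F+q^dS_\fp F^{-1}$.
\item The eigenvalues of $F$ on $H^2_c$ are $q^d$ times roots of unity.
\end{itemize}
After reduction to characteristic $p$, the product of these contributions is the reduction of $\det(1-T_\fp X^d\mid\mathcal A\oplus\mathcal B)$.
\end{proof}

\section{Proof of the main theorem at finite places}

\begin{notation}
In this section we fix the following.
\begin{itemize}
\item $\cO=\F[\![\pi]\!]$, where $\F$ has $Q$ elements and characteristic~$p$.
\item $\bC$ is a completed algebraic closure of $\F(\!(\pi)\!)$, with $\val(\pi)=1$. For rational $\alpha$, we write $\pi^\alpha$ for an element of valuation~$\alpha$.
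\item $H$ is a Hecke functor of size $N\geq1$, and $D=NQ^4$.
\item $\Sigma$ is the finite monoid $\mathrm M_2(\F)$. A finite right $\F[\Sigma]$-module $\sigma$ is also regarded as the lattice $\cO\otimes_\F\sigma$, on which $\mathrm M_2(\cO)$ acts through~$\Sigma$.
\end{itemize}
\end{notation}

We prove the following more general statement.

\begin{theorem}\label{thm:general}
Let $s\geq0$ be an integer, and put $m=8Ds$ and $n=p^m(Q^2-1)$. For $k\geq2p^m$ we have
\[
E(\Sym^{k+n})\equiv_{\pi^s}E(\Sym^k)+W_s(k),
\]
where the multiset $W_s(k)$ depends on $k$ only modulo $p^m(Q-1)$.
\end{theorem}

\subsection{Resolvents at Gauss points}

Give $L=\bC(Z)$ the Gauss valuation, and let $\cO_L$ be its valuation ring. Fix a center $a\in\cO_\bC$. For rational $\alpha\geq0$, put $x_\alpha=a+\pi^\alpha Z$. If $f=\sum f_i(X-a)^i\in\bC[X]$ is non-zero, then
\begin{equation}\label{eq:gauss}
\val f(x_\alpha)=\min_i\,(\val f_i+i\alpha).
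\end{equation}
The largest $i$ attaining the minimum is the number of roots $\lambda$ of $f$ with $\val(\lambda-a)\geq\alpha$.

For $M\in\mathrm M_h(\cO_\bC)$, let $r(M,\alpha)$ be the least $r\geq0$ such that $\pi^r(x_\alpha-M)^{-1}$ has entries in~$\cO_L$. Equivalently, it is the least $r$ such that $\pi^r$ kills the cokernel of $x_\alpha-M$ on~$\cO_L^h$.

\begin{lemma}\label{lem:resolvent}
Let $M,M'\in\mathrm M_h(\cO_\bC)$.
\begin{enumerate}
\item $r(M,0)=0$.
\item If $\beta\geq\alpha$, then $r(M,\beta)\leq r(M,\alpha)+h(\beta-\alpha)$.
\item If $M\equiv_{\pi^e}M'$ and $r(M,\alpha)<e$, then $M$ and $M'$ have the same number of eigenvalues $\lambda$ with $\val(\lambda-a)\geq\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part 1 holds because $\det(x_0-M)$ is a unit by \eqref{eq:gauss}.

Each entry of $(X-M)^{-1}$ is a polynomial divided by $\det(X-M)$. By \eqref{eq:gauss}, passing from $x_\alpha$ to $x_\beta$ does not decrease the valuation of the numerator, and increases that of the denominator by at most $h(\beta-\alpha)$. This proves part~2.

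In part 3, the matrix $(x_\alpha-M)^{-1}(x_\alpha-M')$ is the identity modulo the maximal ideal of~$\cO_L$. So the ratio of the two characteristic polynomials at $x_\alpha$ is congruent to~1. Hence the same indices $i$ attain the minimum in \eqref{eq:gauss} for both.
\end{proof}

\subsection{Truncated symmetric powers}

The two lemmas in this subsection are standard in modular representation theory; compare \cite{Glo78}. Decompositions by Frobenius twists were applied to Drinfeld cusp forms in \cite{BGP21,Hat26}.

For $m\geq0$, the ideal $J_m=(X_1^{p^m},X_2^{p^m})$ of $\cO[X_1,X_2]$ is stable under $\mathrm M_2(\cO)$. Put $J_\infty=0$, and let $B_m^k$ be the degree $k$ part of $\cO[X_1,X_2]/J_m$. Then $B^k_\infty=\Sym^k$. For finite $m$, the lattice $B_m^k$ has rank at most $p^m$ and vanishes unless $0\leq k\leq2p^m-2$.

Write $V^{(m)}$ for $V$ with the action composed with the entrywise $p^m$-th power map. Since $(\sum a_i\pi^i)^{p^m}\equiv a_0^{p^m}$ modulo $\pi^{p^m}$, each $V=B_{m'}^k$ satisfies
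\begin{equation}\label{eq:constant}
V^{(m)}/\pi^{p^m}\cong\bigl(\cO\otimes_\F(V/\pi)^{(m)}\bigr)/\pi^{p^m}.
\end{equation}

\begin{lemma}\label{lem:sequence}
Let $m\leq m'\leq\infty$ with $m$ finite, and write $k=k_0+p^mk_1$ with $0\leq k_0<p^m$. There is an exact sequence of lattices
\[
0\to B_m^{k_0}\otimes(B_{m'-m}^{k_1})^{(m)}\to B_{m'}^k\to B_m^{k_0+p^m}\otimes(B_{m'-m}^{k_1-1})^{(m)}\to0 .
\]
\end{lemma}

\begin{proof}
Filter $\cO[X_1,X_2]/J_{m'}$ by the powers of $J_m$. Multiplication gives an equivariant map from $\bigoplus_eB_m^e\otimes(B^i_{m'-m})^{(m)}$ to the $i$-th graded piece, and this map is a bijection on monomials. In total degree $k$ we have $e+p^mi=k$ and $e\leq2p^m-2$, so only $i=k_1$ and $i=k_1-1$ contribute.
\end{proof}

\begin{lemma}\label{lem:groth}
Let $[i]$ be the class of $\Sym^i/\pi$ in the Grothendieck group of finite $\F[\Sigma]$-modules. For $i\geq1$, the class $[i+Q^2-1]-[i]$ depends only on $i$ modulo $Q-1$.
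\end{lemma}

\begin{proof}
By the Brauer--Nesbitt theorem, it suffices to compare the eigenvalues of each $g\in\Sigma$. If $g$ has eigenvalues $y,z\in\F_{Q^2}$, then its eigenvalues on $\Sym^i/\pi$ are $y^{i-e}z^e$ for $0\leq e\leq i$. If $yz=0$, replacing $i$ by $i+Q^2-1$ adds $Q^2-1$ zeros. Otherwise it adds $Q^2-1$ elements, spread evenly over the coset $y^i\langle z/y\rangle$. This coset depends only on $i$ modulo $Q-1$, since either $y\in\F$ or $z=y^Q$.
\end{proof}

\subsection{A bound independent of the weight}

Let $T$ be a finite $\overline\F_p$-linear combination of the~$T_i$. For $V\in\mathcal V$, let $\mathcal Q_\alpha(V)$ be the cokernel of $x_\alpha-T$ on $H(V)\otimes_\cO\cO_L$. This is a right exact functor of~$V$. For a lattice $V$, let $r(V,\alpha)$ be the least $r$ with $\pi^r\mathcal Q_\alpha(V)=0$, and put
\[
\rho_m(\alpha)=\max_k\,r\bigl(B_m^k\otimes\F[\Sigma],\alpha\bigr).
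\]
Every finite $\F[\Sigma]$-module $\sigma$ is a quotient of a free one. Therefore, whatever the dimension of $\sigma$,
\begin{equation}\label{eq:sigma}
r(B_m^k\otimes\sigma,\alpha)\leq\rho_m(\alpha).
\end{equation}
The module $H(B_m^k\otimes\F[\Sigma])$ has rank at most $Dp^m$, so Lemma~\ref{lem:resolvent} gives
\begin{equation}\label{eq:lipschitz}
\rho_m(0)=0,\qquad\rho_m(\beta)\leq\rho_m(\alpha)+Dp^m(\beta-\alpha)\quad\text{for }\beta\geq\alpha.
\end{equation}

\begin{lemma}\label{lem:stable}
Suppose that $2\rho_m(\alpha)<p^m$. Then $r(B_{m'}^k\otimes\sigma,\alpha)\leq2\rho_m(\alpha)$ for all $m\leq m'\leq\infty$, all $k$ and all finite $\F[\Sigma]$-modules~$\sigma$.
\end{lemma}

\begin{proof}
Put $\rho=\rho_m(\alpha)$ and $\mathcal Q=\mathcal Q_\alpha(B_{m'}^k\otimes\sigma)$. Tensor the sequence of Lemma~\ref{lem:sequence} with $\sigma$, reduce it modulo $\pi^{p^m}$, and apply~$\mathcal Q_\alpha$. By \eqref{eq:constant} and \eqref{eq:sigma}, both outer terms are killed by~$\pi^\rho$. Hence the middle term $\mathcal Q/\pi^{p^m}\mathcal Q$ is killed by $\pi^{2\rho}$, that is,
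\[
\pi^{2\rho}\mathcal Q\subset\pi^{p^m-2\rho}\cdot\pi^{2\rho}\mathcal Q .
\]
Since $p^m-2\rho>0$, Nakayama's lemma gives $\pi^{2\rho}\mathcal Q=0$.
\end{proof}

The next proposition is the main step. It works because the precision $p^m$ in \eqref{eq:constant} grows as fast as the rank $Dp^m$ in \eqref{eq:lipschitz}.

\begin{proposition}\label{prop:bound}
Let $i\geq0$ be an integer and let $0\leq\alpha\leq i/(4D)$. Then $2\rho_{2i}(\alpha)<p^{2i}$. Consequently $r(\Sym^k,\alpha)<p^{2i}$ for all $k\geq0$.
\end{proposition}

\begin{proof}
We use induction on $i$. The case $i=0$ holds by \eqref{eq:lipschitz}. Assume the first assertion for~$i$, put $m=2i$, and let $0\leq\beta\leq(i+1)/(4D)$. Then $\alpha=\max(0,\beta-1/(4D))$ is at most $i/(4D)$, so Lemma~\ref{lem:stable} gives $\rho_{m+2}(\alpha)\leq2\rho_m(\alpha)<p^m$. By \eqref{eq:lipschitz},
\[
\rho_{m+2}(\beta)<p^m+\frac{Dp^{m+2}}{4D}\leq\frac{p^{m+2}}2 .
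\]
This completes the induction. The second assertion follows from Lemma~\ref{lem:stable} with $m'=\infty$ and $\sigma$ trivial.
\end{proof}

Note that the bound depends neither on the center $a$ nor on the combination~$T$.

\subsection{Counting eigenvalues}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Write $k=k_0+p^mk_1$ with $0\leq k_0<p^m$, so that $k_1\geq2$. For $e\in\{0,1\}$, define a homomorphism $\Psi_e$ from the Grothendieck group of Lemma~\ref{lem:groth} to the free abelian group on systems of eigenvalues by
\[
\Psi_e[\sigma]=E\bigl(B_m^{k_0+ep^m}\otimes\sigma^{(m)}\bigr)\qquad\text{for }\sigma\text{ simple}.
\]
It depends on $k$ only through $k_0$. We claim that
\begin{equation}\label{eq:decomposition}
E(\Sym^k)\equiv_{\pi^s}\Psi_0[k_1]+\Psi_1[k_1-1].
\end{equation}

Only finitely many systems occur in \eqref{eq:decomposition}. If two of them are incongruent modulo $\pi^s$, then the combinations $T$ on which they take congruent values form a proper $\overline\F_p$-subspace. As $\overline\F_p$ is infinite, a single $T$ separates all incongruent pairs. So it suffices to prove \eqref{eq:decomposition} for the eigenvalues of one~$T$.

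By Lemma~\ref{lem:sequence}, \eqref{eq:constant} and exactness, $H(\Sym^k)/\pi^{p^m}$ has a filtration, stable under the $T_i$, with graded pieces
\[
H\bigl(B_m^{k_0+ep^m}\otimes\sigma^{(m)}\bigr)/\pi^{p^m},
\]
where $e\in\{0,1\}$ and $\sigma$ runs over the composition factors of $\Sym^{k_1-e}/\pi$. These pieces are free over $\cO/\pi^{p^m}$. So in a suitable basis, the matrix $M$ of $T$ on $H(\Sym^k)\otimes\cO_\bC$ is congruent modulo $\pi^{p^m}$ to a block triangular matrix $M'$, whose diagonal blocks are the matrices of $T$ for the lattices $B_m^{k_0+ep^m}\otimes\sigma^{(m)}$. Proposition~\ref{prop:bound} with $i=4Ds$ gives $r(M,s)<p^m$ for every center~$a$. By part 3 of Lemma~\ref{lem:resolvent}, $M$ and $M'$ have equally many eigenvalues in every class modulo~$\pi^s$. This proves \eqref{eq:decomposition}.

Replacing $k$ by $k+n$ fixes $k_0$ and adds $Q^2-1$ to~$k_1$. By \eqref{eq:decomposition} and Lemma~\ref{lem:groth}, the difference $W_s(k)=E(\Sym^{k+n})-E(\Sym^k)$, taken modulo $\pi^s$, depends only on $k$ modulo $p^m(Q-1)$. Its multiplicities are non-negative, because $E(\Sym^k)+iW_s(k)\equiv_{\pi^s}E(\Sym^{k+in})$ for every $i\geq0$.
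\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Apply Theorem~\ref{thm:general} to $V\mapsto H(V\otimes\det^j)$, with $H$ as in Proposition~\ref{prop:steinberg}. We may take $c=8N|\fl|^4$.
\end{proof}

\begin{remark}\label{rmk:charzero}
Characteristic $p$ enters through the stability of $J_m$ and through \eqref{eq:constant}. Over $\Z_\ell$, fixing $m$ digits of the weight only gives congruences modulo about $\ell^m$, between matrices of size about~$\ell^m$. The increments of $\alpha$ allowed by an induction like that of Proposition~\ref{prop:bound} would then have a finite sum.
\end{remark}

\section{Proof of the main theorem at infinity}

Our aim is to construct a Hecke functor at~$\infty$. Anderson's trace formula expresses $L_{k,j}$ through a Cartier operator, but the obvious estimate for the size of the resulting matrix is quadratic in~$k$. We show that one matrix of fixed size over the Iwasawa algebra accounts for all weights.

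\begin{notation}
We keep $\fp$, $d$, $Y=\Spec R$ and $\Delta$ from Section~\ref{sec:euler}, and add the following.
\begin{itemize}
\item $\cO=\F_q[\![\varpi]\!]$, where $\varpi^2=\pi_\infty$. Put $G=\GL_2(\cO)$ and $G_e=\GL_2(\cO/\varpi^e)$.
\item Tensor products with $\cO$ and $\cO/\varpi^e$ are taken over $\F_q$ and are not completed.
\item $\phi$ is the $q$-th power map on an $\F_q$-algebra, extended $\cO$-linearly.
\item $\overline Y$ is the smooth compactification of $Y$. The points of $\overline Y\setminus Y$ are the cusps.
\end{itemize}
\end{notation}

\subsection{The tower at infinity}

Let $\mathcal M$ be the $A$-motive of the universal Drinfeld module over~$Y$. By \cite{Dri77}, it extends canonically to a chain of rank two vector bundles $\mathcal E_i\subset\mathcal E_{i+1}$ on $Y\times C$. They satisfy $\mathcal E_{i+2}=\mathcal E_i(Y\times\infty)$, and each $\mathcal E_{i+1}/\mathcal E_i$ is a line bundle on $Y\times\infty$. The map $\tau\colon\phi^*\mathcal E_i\to\mathcal E_{i+1}$ is an isomorphism away from $Y\times\fp$. Pull these bundles back to $R\otimes\F_q[\![\pi_\infty]\!]$ and put
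\[
\cN=\mathcal E_0\oplus\varpi\mathcal E_1\subset\mathcal M\otimes_A\F_q(\!(\varpi)\!),\qquad\tau'=\varpi\tau .
\]
Then $\cN$ is an $R\otimes\cO$-module with $\cN/\varpi\cong\mathcal E_0/\mathcal E_{-1}\oplus\mathcal E_1/\mathcal E_0$, and it is projective of rank two. The map $\tau'\colon\phi^*\cN\to\cN$ is a $\Delta$-equivariant isomorphism.

By Lang's theorem, the $\tau'$-invariant bases of $\cN/\varpi^e$ form a finite \'etale $G_e$-torsor $Y_e=\Spec R_e$ over $Y$, with a commuting action of~$\Delta$. Let $(\xi_1,\xi_2)$ be the universal basis.

For a point $u$ of $\overline Y_e$ above a cusp, normalize $\ord_u$ so that a fixed uniformizer $z$ of that cusp on $\overline Y$ has order~1. For $f\in R_e$ and $\omega\in\Omega_{R_e}$, define the \emph{pole orders}
\[
\|f\|=\max_u\,(-\ord_uf),\qquad\|\omega\|=\max_u\,\bigl(-\ord_u(\omega/dz)\bigr).
\]
They do not change when $e$ increases. For vectors, matrices and elements of $R_e\otimes\cO/\varpi^e$, we take the maximum over all coefficients.

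\begin{lemma}\label{lem:periods}
Fix $\lambda\in\cN^\vee$ and $x\in\cN$. The values $\lambda(\xi_i)$, and the coordinates of $x$ in the basis $(\xi_1,\xi_2)$, have pole order bounded independently of~$e$.
\end{lemma}

\begin{proof}
Choose generators $\lambda_1,\dots,\lambda_r$ of $\cN^\vee$. As $\tau'$ is invertible, there is a matrix $B$ over $R\otimes\cO$ expressing the linear forms $\phi^*\lambda_a\circ(\tau')^{-1}$ in terms of these generators. The vector $y=(\lambda_a(\xi_i))_a$ then satisfies $\phi(y)=By$. Hence $q\|y\|\leq\|B\|+\|y\|$, which bounds $\|y\|$. For the coordinates of $x$, apply the same argument to the dual basis.
\end{proof}

\subsection{Ramification at the cusps}

The next lemma follows Fontaine's method \cite{Fon85}; see \cite{Tag92} for similar bounds for Drinfeld modules.

\begin{lemma}\label{lem:different}
There is a constant $\delta$ such that the different of $\overline Y_e\to\overline Y$ has $\ord_u\leq\delta$ for all $e$ and~$u$.
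\end{lemma}

\begin{proof}
Let $F$ be the local field at a cusp, with uniformizer $z$, and let $F_e$ be the local field at a point of $\overline Y_e$ above it. Recall Fontaine's property $(P_\mu)$: if $F'/F$ is finite and there is an $\cO_F$-algebra map $\cO_{F_e}\to\cO_{F'}/z^\mu$, then $F_e$ embeds in $F'$ over~$F$. This property implies that the different of $F_e/F$ has order at most $\mu+1$; see \cite[Propositions~1.3 and~1.5]{Fon85} and \cite{Yos10}. We verify it for an integer $\mu$ independent of~$e$.

The module $\cN$ becomes free over the principal ideal domain $\cO_F[\![\varpi]\!][1/z]$. In some basis, the matrices of $\tau'$ and of its inverse have entries in $z^{-h}\cO_F[\![\varpi]\!]$ for an integer $h\geq1$. Expand the $\tau'$-invariant vectors modulo $\varpi^e$ in powers of $\varpi$, and multiply them by~$z^h$. They become the $q^{2e}$ solutions of a system
\[
\phi(y)=By,\qquad B,\ z^{qh}B^{-1}\in\mathrm M_{2e}(\cO_F),
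\]
and these solutions generate~$F_e$. Comparing orders on both sides shows that every non-zero solution is integral and has a coordinate of order at most~$qh$.

Take $\mu=2qh+1$, and suppose we are given a map $\cO_{F_e}\to\cO_{F'}/z^\mu$. Lift the image of a solution to a vector $y'$ over~$\cO_{F'}$. The map
\[
\epsilon\longmapsto B^{-1}\bigl(\phi(\epsilon)+\phi(y')-By'\bigr)
\]
is a contraction of $z^{qh+1}\cO_{F'}^{2e}$, and its fixed point gives an exact solution $y'+\epsilon$ over~$F'$. The difference of two distinct solutions over $F_e$ has a coordinate dividing~$z^{qh}$. The same then holds for the difference of their images, so the corrected solutions remain distinct. Thus $F'$ contains all $q^{2e}$ solutions, and $(P_\mu)$ holds.
\end{proof}

\begin{lemma}\label{lem:traceone}
There is a constant $b_1>0$ such that, for every $e$, some $\gamma\in R_e^\Delta$ satisfies $\|\gamma\|\leq b_1$ and $\sum_{g\in G_e}g\gamma=1$.
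\end{lemma}

\begin{proof}
Let $f\colon\overline Y_e\to\overline Y$ be the covering, and let $\partial$ be the reduced divisor of cusps. Choose $b_0\geq0$ such that $\mathcal L=\Omega_{\overline Y}^{-1}(b_0\partial)$ is ample. The maps $g-1$, for $g\in G_e$, embed $f_*\cO_{\overline Y_e}/\cO_{\overline Y}$ in a direct sum of copies of $f_*\cO_{\overline Y_e}$. So the twist of this quotient by $\mathcal L^{-1}$ has no non-zero global section, and
\[
H^1(\overline Y,\mathcal L^{-1})\to H^1(\overline Y_e,f^*\mathcal L^{-1})
\]
is injective. By Serre duality, the trace $H^0(\overline Y_e,\Omega_{\overline Y_e}\otimes f^*\mathcal L)\to H^0(\overline Y,\cO_{\overline Y}(b_0\partial))$ is surjective. With Lemma~\ref{lem:different}, this gives $\gamma_1\in R_e$ of trace 1 with $\|\gamma_1\|\leq b_0+\delta$.

The inertia groups of $\Delta$ on $Y$ have order prime to $p$, so there is a fixed $\gamma_0\in R$ with $\sum_{\eta\in\Delta}\eta\gamma_0=1$. Take $\gamma=\sum_{\eta\in\Delta}\eta(\gamma_0\gamma_1)$.
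\end{proof}

\subsection{A trace formula of bounded rank}

Let $\Omega_e=\Omega_{R_e}^\Delta$ and $\Omega=\bigcup_e\Omega_e$. Write $\Omega_e^b$ and $\Omega^b$ for the subspaces of pole order at most~$b$. Each $\Omega^b_e$ is finite, and is the space of invariants of $\ker(G\to G_e)$ in~$\Omega^b$. The $q$-Cartier operator $\mathcal C$ acts on $\Omega$ and commutes with~$G$. On a smooth curve it takes a form of order $\nu$ at a point to a form of order at least $\nu/q-1$. By Lemma~\ref{lem:different}, this gives
\begin{equation}\label{eq:cartier}
\|\mathcal C\omega\|\leq\|\omega\|/q+\delta+1 .
\end{equation}

We use Anderson's trace formula in the following form; see \cite{And00} and \cite[Chapter~8]{BP09}. Let $\mathcal F$ be a locally free $\tau$-sheaf, with coefficients in a field, on a smooth affine curve with sheaf of differentials~$\Omega^1$. Let $\Theta$ be the operator $\lambda\mapsto\mathcal C\circ\lambda\circ\tau$ on $\Hom(\mathcal F,\Omega^1)$. Suppose that $U$ is a finite-dimensional $\Theta$-stable subspace, and that every element is carried into $U$ by some power of~$\Theta$. Then the $L$-function of $\mathcal F$ is $\det(1-\Theta X\mid U)$.

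\begin{proposition}\label{prop:matrix}
There is a Hecke functor $H$ over $\cO$, with $H(V)\cong V^N$ and a single operator $\Phi$, such that for all $k,j\geq0$,
\[
\det\bigl(1-\Phi X\mid H(V_{k,j})\bigr)=L_{k,j}(\varpi^{k+2j}X).
\]
\end{proposition}

\begin{proof}
Fix $b$ with $(b+b_1)/q+\delta+1\leq b$. Let $\mathcal I=\bigcup_e\mathcal I_e$, where $\mathcal I_e$ is the space of functions $G_e\to\F_q$, with $G$ acting by right translation.

We first factor the inclusion $\Omega^b\subset\Omega^{b+b_1}$ through a power of~$\mathcal I$. Choose linear forms $\ell_1,\dots,\ell_N$ on $\Omega^b$ which separate the finite space $\Omega_1^b$, and define the $G$-map
\[
\iota\colon\Omega^b\to\mathcal I^N,\qquad\iota(\omega)=\bigl(g\mapsto\ell_i(g\omega)\bigr)_i .
\]
Its kernel has no non-zero vector fixed by the pro-$p$ group $\ker(G\to G_1)$. So $\iota$ is injective. For each $e$, choose a linear left inverse $\psi\colon\mathcal I_e^N\to\Omega^b_e$ of~$\iota$, and take $\gamma$ as in Lemma~\ref{lem:traceone}. Then
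\[
x\longmapsto\sum_{g\in G_e}g\bigl(\gamma\cdot\psi(g^{-1}x)\bigr)
\]
is a $G$-map $\mathcal I_e^N\to\Omega_e^{b+b_1}$ whose composite with $\iota$ is the inclusion. As $e$ varies, the maps with this property form an inverse system of non-empty finite sets. Hence there is a $G$-map $\theta\colon\mathcal I^N\to\Omega^{b+b_1}$ such that $\theta\iota$ is the inclusion. By \eqref{eq:cartier}, $\mathcal C\theta$ takes values in $\Omega^b$, so we may put $\Phi=\iota\,\mathcal C\theta$.

For $V\in\mathcal V$, let $g\in G$ act on the left by $w\mapsto wg^{-1}$, and define
\[
H(V)=\varprojlim_e\,(\mathcal I^N\otimes_{\F_q}V/\varpi^e)^G\cong V^N,\qquad U^b(V)=\varprojlim_e\,(\Omega^b\otimes_{\F_q}V/\varpi^e)^G .
\]
Then $H$ is a Hecke functor with operator~$\Phi$. The map $\iota$ embeds $U^b(V)$ in $H(V)$, the image of $\Phi$ lies in this submodule, and $\Phi\iota=\iota\,\mathcal C$. For a lattice $V$ it follows that
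\begin{equation}\label{eq:samedet}
\det(1-\Phi X\mid H(V))=\det(1-\mathcal CX\mid U^b(V)).
\end{equation}

Now let $V=V_{k,j}$. Let $\mathcal F$ be the dual of $\Sym^k(\cN^\vee)\otimes(\det\cN^\vee)^j$, with the operator induced by $\tau'$, and put $\mathcal D=\Hom_{R\otimes\cO}(\mathcal F,\Omega_R\otimes\cO)^\Delta$. By \'etale descent, evaluation on the invariant basis given by $(\xi_1,\xi_2)$ identifies $\mathcal D/\varpi^e$ with $(\Omega\otimes V/\varpi^e)^G$, and it identifies $\Theta$ with~$\mathcal C$. We claim that, inside the completion of $\mathcal D$,
\[
\mathcal D=\bigcup_{b'}U^{b'}(V).
\]
Each element of $\mathcal D$ lies in some $U^{b'}(V)$ by the first half of Lemma~\ref{lem:periods}. Conversely, by the second half, an element of $U^{b'}(V)$ sends each generator of $\mathcal F$ to a power series in $\varpi$ whose coefficients in $\Omega_R$ have bounded pole order. These coefficients span a finite-dimensional space, so the series lies in $\Omega_R\otimes\cO$. This proves the claim. By \eqref{eq:cartier}, every element of $\mathcal D$ is therefore carried into $U^b(V)$ by a power of~$\Theta$.

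Finally, invert $\varpi$ and let $\mathcal F_\Delta$ be the module of $\Delta$-coinvariants. Since the inertia groups have order prime to $p$, it is a locally free $\tau$-sheaf on the smooth affine curve $Y/\Delta$. The trace of differentials identifies $\mathcal D[1/\varpi]$ with $\Hom(\mathcal F_\Delta,\Omega^1_{Y/\Delta})$, compatibly with~$\Theta$. Up to a part on which $\tau'$ is nilpotent, the fiber of $\mathcal F_\Delta$ at $x$ is obtained by taking coinvariants of $\mathcal F$ on the reduced fiber of $Y$ above~$x$. So the $L$-function of $\mathcal F_\Delta$ is $L_{k,j}(\varpi^{k+2j}X)$, the power of $\varpi$ coming from $\tau'=\varpi\tau$. Anderson's formula and \eqref{eq:samedet} complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:infty}]
Fix $j$ and put $h_k=\dim\Sk_{k+2,k+1+j}(\cK)$. By Propositions~\ref{prop:euler} and~\ref{prop:matrix},
\[
\det\bigl(1-\Phi X\mid H(V_{k,j})\bigr)=\det\bigl(1-\varpi^{d(k+2j)}\T_\fp X^d\mid\Sk_{k+2,k+1+j}(\cK)\bigr).
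\]
Use $\Phi^d$ as the operator of $H$. Then
\begin{equation}\label{eq:zero}
d\cdot E_\infty(k,k+1+j)=E(V_{k,j})+\bigl(dh_k-N(k+1)\bigr)\cdot\{0\}.
\end{equation}
In particular, the normalized eigenvalues are integral.

Let $S$ be the shift $k\mapsto k+1$. Theorem~\ref{thm:general} with $s=0$, applied at a finite place $\fl$, shows that the sequence $(h_k)_{k\geq2}$ is killed by $(S^{|\fl|-1}-1)(S^{|\fl|^2-1}-1)$. The degrees of the primes $\fl$ have greatest common divisor~1, so these polynomials have greatest common divisor $(S^{q-1}-1)(S^{q^2-1}-1)$ in $\mathbb Q[S]$. Hence this polynomial also kills~$(h_k)_{k\geq2}$.

Put $c=16Nq^4$ and apply Theorem~\ref{thm:general} modulo $\varpi^{2s}=\pi_\infty^s$. For $k\geq2p^{cs}$, both terms on the right of \eqref{eq:zero}, taken modulo $\pi_\infty^s$, are killed by $(S^{p^{cs}(q-1)}-1)(S^n-1)$. This is the asserted periodicity of $W_s(k,l)$. Its multiplicities are non-negative for the same reason as in Theorem~\ref{thm:general}.
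\end{proof}

\section{Consequences and examples}

\subsection{Finiteness, equidistribution and slopes}

\begin{proof}[Proof of Corollaries~\ref{cor:finite}, \ref{cor:equi} and~\ref{cor:slopes}]
Note that $n\geq2p^{cs}$. For $k\geq n$, write $k=k'+in$ with $n\leq k'<2n$. The main theorems give
\begin{equation}\label{eq:linear}
E_v(k,l)\equiv_{v^s}E_v(k',l)+i\,W_s(k',l).
\end{equation}
Every class in $W_s(k',l)$ occurs in $E_v(k'+n,l)$, so every class occurs for some $k<3n$. Since $\dim\Sk_{k+2,l}(\cK)=O(k+1)$, there are $O(n^2)$ classes. Thus $\mathcal X_v$ is totally bounded. It is also complete, hence compact.

For a sequence as in Corollary~\ref{cor:equi}, the class of $k$ modulo $p^{cs}(|v|-1)$ is eventually determined by $\kappa$, and so is $W=W_s(k,l)$. The multiset $W$ is non-empty because the dimensions are unbounded. If $B$ is a union of classes modulo $v^s$, then \eqref{eq:linear} gives
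\[
\#\bigl(E_v(k,l)\cap B\bigr)=\frac{\#(W\cap B)}{\#W}\dim\Sk_{k+2,l}(\cK)+O_s(1).
\]
As $s$ varies, the characteristic functions of such sets span a dense subspace of the continuous functions on the compact space~$\mathcal X_v$. So the normalized counting measures converge weakly to a probability measure with the stated properties.

Finally, whether an eigenvalue has a given valuation $\alpha<s$ depends only on its class modulo~$v^s$. Corollary~\ref{cor:slopes} therefore follows from the main theorems and Corollary~\ref{cor:finite}.
\end{proof}

\subsection{Examples}

\begin{example}\label{ex:path}
Periodicity of traces does not imply finiteness of eigenvalues. Over $\F_p[\![\pi]\!]$, let $M_k$ be $\pi$ times the adjacency matrix of a path with $k$ vertices. For $k\geq r$, the number of closed walks of length $r$ is an affine function of $k$ with integer coefficients. So modulo $\pi^s$, all the traces $\Tr(M_k^r)$ have period $p$ in $k\geq s$. However, $\pi(\zeta+\zeta^{-1})$ is an eigenvalue of $M_k$ whenever $\zeta^{2k+2}=1$ and $\zeta\neq\pm1$. The eigenvalues thus fill infinitely many classes modulo~$\pi^2$.
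\end{example}

\begin{example}\label{ex:levelone}
Let $A=\F_q[t]$, $\cK=\GL_2(\hat A)$, $\fp=(t)$ and $\pi_\infty=1/t$. Suppose that $k+2\equiv_{q-1}2l$, so that $\dim\Sk_{k+2,l}(\cK)=k/(q^2-1)+O(1)$. We show that the measure at $\infty$ satisfies
\[
\mu_{\kappa,l}\bigl(\{\lambda:|\lambda|=|\varpi|^{q-1}\}\bigr)=
\begin{cases}
1-1/q&\text{if }\kappa\equiv_q-1;\\
0&\text{otherwise.}
\end{cases}
\]

The moduli stack in characteristic $\fp$ is the quotient by $\mu_{q^2-1}$ of the $g$-line, which carries the family $\varphi_t=g\tau+\tau^2$. Put $y=\varpi g$. In the basis $(1,\varpi\tau)$ of $\cN$, the matrix of $\tau'$ is $\left(\begin{smallmatrix}0&1\\1&-y\end{smallmatrix}\right)$. The normalized eigenvalues are therefore computed by the $\mu_{q^2-1}$-invariant part of the operator
\[
\Theta\bigl(f\,X_1^{k-i}X_2^i\,dg\bigr)=(-1)^j\,\mathcal C\bigl(f\,X_2^{k-i}(X_1-yX_2)^i\,dg\bigr),\qquad f\in\cO[y],\ \deg f\leq k .
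\]
We have $\mathcal C(y^{qa-1}dg)=\varpi^{(q-1)a}y^{a-1}dg$, and $\mathcal C$ kills the other monomials. So $\Theta$ is divisible by $\varpi^{q-1}$. Modulo $\varpi$, the quotient $\Theta/\varpi^{q-1}$ takes values in the terms with $f$ constant, where it acts by
\[
X_1^{k-i}X_2^i\longmapsto\pm\binom{i}{q-1}X_1^{i-q+1}X_2^{k-i+q-1}.
\]
By Lucas's theorem, the coefficient is non-zero exactly when $i\equiv_q-1$. If $k\not\equiv_q-1$, this map has square zero. If $k\equiv_q-1$, it permutes the monomials with $i\equiv_q-1$ up to sign and kills the others. Invariance under $\mu_{q^2-1}$ means that $k+(q+1)j+(q-1)(i+1)$ is divisible by $q^2-1$, which puts $i$ in one class modulo $q+1$. Hence $k/(q(q+1))+O(1)$ eigenvalues lie on the circle, as claimed.

The congruence $k\equiv_q-1$ also appears in de Vries's criterion for the strong Ramanujan bound on traces to be attained \cite{dV26}.
\end{example}

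\end{document}
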